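# Bounded hydration depth in a reaction-diffusion model for cement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds, valid at all times, on the advancement of hydration in an electroneutral version of the Tzschichholz–Herrmann–Zanni model. They hold in any dimension, for any microstructure, and for general water/mineral systems. For one precipitate there is an exact threshold. If the product is no more voluminous than the parent mineral, conversion is complete. Otherwise the mean reacted depth is bounded, even with unlimited saturated solution around the grains. For several precipitates with common ions we prove arrest above the same threshold plus an explicit correction. Tricalcium silicate satisfies this criterion. As a consequence, mesh refinement at fixed rate constants leaves a paste of dense grains with water/cement ratio 0.5 less than 2% hydrated at all times.

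## I. INTRODUCTION

This paper asks how far a dissolution/precipitation reaction can advance into a grain when its own products obstruct ion transport. We treat this question analytically for a heterogeneous model of cement hydration.

Tricalcium silicate ($C_3S$) in water releases calcium, hydroxyl and silicate ions. These diffuse and precipitate as cement gel ($CSH$) and Portlandite ($CH$). The two hydrates need 1.78 times the volume of the solid they replace, so a grain can hydrate only by exporting matter through its hydrate layer. The supersaturation that drives this export also closes the pores of the layer.

Tzschichholz, Herrmann and Zanni [1] put these processes on a lattice and simulated them in two dimensions. They reproduced the measured evolution of the ion concentrations qualitatively. They did not obtain realistic hydration curves, and pointed to the unknown rate constants and the missing third dimension. Later work has produced detailed three-dimensional simulations [2] and phase-field models [3,4]. These results are numerical and concern particular microstructures and finite times.

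The idea that a volume ratio above one gives a protective layer is due to Pilling and Bedworth [5]. It is a standard rule for mineral replacement [6,7]. It does not follow from counting volumes, since the excess can be deposited outside the grain. Indeed, network simulations with imposed flow can avoid clogging at ratios above one [8]. The armouring model of Ref. [9] takes the porosity of the layer as an input. Simulated clogging is also known to depend on the mesh [10]. Analytical work provides one-dimensional travelling waves [11], existence and uniqueness for one solute with vanishing porosity [12], and homogenization for grains of evolving radius [13]. We know of no earlier proof of the volume rule in a model with evolving porosity, and of no bound on the reacted depth that is uniform in time and geometry.

Section II defines the model. In Sec. III A we state the depth bound, the threshold and the result for cement, and in Secs. III B–E we prove them. Section IV discusses consequences and limitations.

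## II. THE MODEL

We keep the rate laws of Ref. [1] as a special case and make three changes.

1. Time is continuous.
2. All ions have the same diffusivity. This keeps every cell electrically neutral, which the uncoupled unequal diffusivities of Ref. [1] do not.
3. When solid dissolves across a cell face, the ions enter the cell that supplies the solvent, and solution from that cell fills the vacated space.

### A. Heterogeneity aspects

The cells $i$ form a finite periodic lattice in $d$ dimensions with spacing $\Delta x$. Volumes are measured in cell volumes. Cell $i$ holds a fraction $a_i$ of parent mineral and fractions $h_{i\alpha}$ of the products $\alpha$. Its porosity is $\varepsilon_i=1-a_i-\sum_\alpha h_{i\alpha}$. As in Ref. [1], a water reservoir keeps the pores filled.

Quantities with an omitted Greek index are vectors. Inequalities and the parts $z^\pm=\max(\pm z,0)$ are taken componentwise. We write $\|z\|=\sum_\alpha|z_\alpha|$ and $\mathbf 1=(1,\dots,1)$.

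With a common diffusivity, the ion content of a cell is a linear combination of the product formulas. Let $n_{i\alpha}$ be the dissolved amount of product $\alpha$, measured by the volume it would have as a solid. Put

$$\psi_i=\varepsilon_i-\sum_\alpha n_{i\alpha},\qquad \xi_i=n_i/\psi_i .\tag{2.1}$$

Thus $\psi_i$ is the porosity that would remain if all solute precipitated. The molar concentrations are $\xi_\alpha/[v_\alpha(1+\|\xi\|)]$, where $v_\alpha$ is the molar volume.

Initially $h=0$, no cell is supersaturated, and every $\varepsilon_i$ is positive. Dense grains are represented by arbitrarily small $\varepsilon_i(0)$. The depth bounds below are uniform in this limit.

### B. Chemical aspects

#### 1. Dissolution

The solvent of cell $j$ dissolves the parent in cell $i$ at the rate

$$r_{ij}=\gamma_{ij}\,a_i\,\varepsilon_j\,g(\xi_j),\qquad \dot a_i=-\sum_j r_{ij}.\tag{2.2}$$

Here $\gamma_{ij}=\gamma\ge0$ for nearest neighbours, $\gamma_{ii}=1-2d\gamma>0$, and $\gamma_{ij}=0$ otherwise. The function $g\ge0$ is Lipschitz. It is constant in Ref. [1], but it may also describe a finite parent solubility. The solute source in cell $j$ is $r_j=\sum_i r_{ij}\le\varepsilon_j g(\xi_j)$.

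A unit volume of parent yields a volume $m_\alpha>0$ of product $\alpha$. The volume ratio is

$$\rho=\|m\|.$$

#### 2. Precipitation

In each cell $\dot h_\alpha=p_\alpha$, where $p_\alpha=\varepsilon f_\alpha$ if $h_\alpha>0$ and $p_\alpha=\varepsilon f_\alpha^+$ if $h_\alpha=0$. Products can therefore redissolve where they are present. The functions $f_\alpha(\xi,h)$ are Lipschitz, and their dependence on $h$ allows autocatalysis.

We work on a closed bounded box $B$ of nonnegative compositions that contains the initial ones. Three assumptions are made on it, all verified for cement in Sec. III E.

**(A1) Solubility.** The rate $f_\alpha$ has the sign of $\xi_\alpha-X_\alpha(\xi)$. The solubility $X_\alpha$ is a positive, convex, nonincreasing $C^1$ function of the other components. There is a $\kappa>0$ with $f_\alpha^+\ge\kappa(\xi_\alpha-X_\alpha)^+$.

**(A2) Confinement.** On $B$ we have $m_\alpha+(\rho-1)\xi_\alpha\ge0$. On the face where $\xi_\alpha$ is smallest, $f_\alpha\le0$. On the face where it is largest, $f_\alpha\ge g\,[m_\alpha+(\rho-1)\xi_\alpha]$.

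**(A3) Common ions.** Let $A_{\alpha\beta}=-\partial X_\alpha/\partial\xi_\beta$. There are constant matrices $0\le\underline A\le\overline A$ such that $A\ge\underline A$ on $B$, and $A_{\alpha\beta}\le\overline A_{\alpha\beta}$ wherever product $\beta$ is supersaturated. The spectral radius of $\overline A$ is less than one.

We set $\sigma_\alpha=\max X_\alpha$ and $\omega=\max\sum_\alpha f_\alpha^+$.

### C. Transport aspects

The transport coefficients $D_{ij}=D_{ji}$ of neighbouring cells are locally Lipschitz functions of the solid fractions, with

$$0<D_{ij}\le D\,\varepsilon_i\varepsilon_j .\tag{2.3}$$

Equality is the choice of Ref. [1]. Diffusion and the filling of vacated space act on an amount $z$ through

$$(\mathcal Dz)_i=\sum_{j=nn(i)}\frac{D_{ij}}{\Delta x^2}\Big(\frac{z_j}{\varepsilon_j}-\frac{z_i}{\varepsilon_i}\Big),\qquad
(\mathcal Fz)_i=\sum_j\Big(r_{ij}\frac{z_j}{\varepsilon_j}-r_{ji}\frac{z_i}{\varepsilon_i}\Big).$$

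With $\mathcal L=\mathcal D+\mathcal F$, the continuity equation is

$$\dot n=\mathcal Ln+mr-p .\tag{2.4}$$

Since $\mathcal D\varepsilon=0$, we also have

$$\dot\varepsilon=\mathcal L\varepsilon+r-\sum_\alpha p_\alpha,\qquad \dot\psi=\mathcal L\psi-(\rho-1)r .\tag{2.5}$$

The operator $\mathcal L$ conserves sums and has nonnegative off-diagonal entries. If $F$ is concave and homogeneous of degree one, any supergradient satisfies $\nabla F(z_i)\cdot z_j\ge F(z_j)$, with equality for $j=i$. Hence

$$\nabla F(z_i)\cdot(\mathcal Lz)_i\ge(\mathcal LF(z))_i .\tag{2.6}$$

For convex $F$ the inequality is reversed. The case $F(z)=z^\pm$ is the discrete Kato inequality [14]. Differential relations are understood for almost every time.

*There is a unique global solution with compositions in $B$.* To see this, first evaluate $f$ and $g$ at the projection of $\xi$ onto $B$. In the variables $(a,n+h,h)$ the system is locally Lipschitz for $\varepsilon,\psi>0$, apart from the constraint $h\ge0$. Skorokhod's formula [15] expresses the constraint as $h(t)=u(t)+\max_{t'\le t}u^-(t')$, with $u(t)=\int_0^t\varepsilon f$. This map is Lipschitz in the supremum norm, so Picard iteration gives a unique local solution.

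For a face $\xi_\alpha=c$ of $B$, the quantity $Z=n_\alpha-c\psi$ obeys

$$\dot Z=\mathcal LZ+[m_\alpha+(\rho-1)c]\,r-p_\alpha .$$

By (A2) and Kato's inequality, $\sum_iZ_i^+$ cannot increase for an upper face, and $\sum_iZ_i^-$ cannot increase for a lower face. Thus $\xi$ stays in $B$. Finally $\varepsilon\le1$, $\psi=\varepsilon/(1+\|\xi\|)$ and

$$\dot\varepsilon_i\ge-\omega\varepsilon_i ,\tag{2.7}$$

so the solution exists for all time.

## III. RESULTS

### A. The reacted depth

For any field $z$ write $\langle z\rangle=\int_0^t\sum_iz_i\,dt'$. The dissolved parent volume is $R(t)=\langle r\rangle$.

Choose any set $G$ of cells, normally the interior of the grains. Three numbers describe the initial microstructure:

- $W$ is the total pore volume.
- $\Phi$ is the pore volume inside $G$.
- $V_L$ is the parent volume in cells at lattice distance less than $L$ from the complement of $G$, including the cells outside $G$.

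The basic length, in lattice units, is

$$\lambda=1+\Big\{\frac\nu2\Big[(d+1)\ln(1+2\nu)+2+\frac\omega\kappa\Big]\Big\}^{1/2},\qquad \nu=\frac{2dD}{\kappa\Delta x^2}.\tag{3.1}$$

The chemistry enters through the nonnegative matrices $\overline M=(I-\overline A)^{-1}\ge\underline M=(I-\underline A)^{-1}$ and the constants

$$\chi=\|(\overline M-\underline M)m\|,\qquad \mu=\|(2\underline M-I)m\|-1,$$

$$K=1+\mu+3\|\underline M\mathbf 1\|+2\|\underline M\,\overline Mm\| .$$

**Theorem 1 (arrest).** *Suppose $\delta=\rho-1-\chi>0$ and $L\ge2K\lambda/\delta$. Then for every microstructure and every time,*

$$R(t)\le\frac2\delta\,(\mu V_L+\Phi)+\Big(1+\frac4\delta\Big)\|\overline M\sigma\|\,W .\tag{3.2}$$

The term $V_L$ is the content of a surface shell whose thickness is independent of grain size and shape. The available space $W$ appears only multiplied by the solubilities $\sigma$, which are small. Volume counting alone, from (2.5), gives just $R\le W/(\rho-1)$.

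**Theorem 2 (exact threshold).** *Suppose there is one product.*

*(a) If $\rho>1$ and $L\ge6\lambda(\rho+1)/(\rho-1)$, then at all times*

$$R(t)\le2V_L+\frac{2(\Phi+U)}{\rho-1},\tag{3.3}$$

*where $U=\sum_i(X\psi_i-n_i)|_{t=0}$ is the initial saturation deficit.*

*(b) If $\rho\le1$ and $g>0$ for $\xi\le X$, then for every microstructure the parent disappears exponentially fast, and every cell keeps a positive limiting porosity.*

For dense grains in saturated solution, (3.3) becomes $R\le2V_L$, however much solution surrounds them. This excludes a parabolic law, and any other law of unbounded growth, for the mean reacted depth.

**Theorem 3 (cement).** *Take the reactions and rate laws of Ref. [1] with the data of Table I, starting from pure water. Let $k_1,k_2,k_3$ be the rate constants of $C_3S$, $CSH$ and $CH$, with*

$$k_1/k_2\le10^3,\qquad k_1/k_3\le5\times10^4 .\tag{3.4}$$

*Then in any dimension and at all times,*

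$$R(t)\le6.1\,V_{66\lambda}+4.6\,\Phi+0.012\,W ,\tag{3.5}$$

*with $\kappa=\min(k_2,k_3)/(15\ \mathrm{mol\,m^{-3}}\,\Delta x)$. Moreover, in every cell and at all times,*

$$[H_2SiO_4^{2-}]\le2.4\,(1+1.002\,k_1/k_2)^{2/7}\ \mathrm{mmol/liter}.\tag{3.6}$$

The range (3.4) contains all rate constants used for the kinetic path and the silica maxima in Ref. [1]. The bound (3.6) depends only on $k_1/k_2$, as the simulated maxima approximately do.

With these rate laws, both $\kappa$ and $\omega$ are proportional to $1/\Delta x$. The physical shell thickness $66\lambda\Delta x$ is therefore $O\big(\sqrt{\Delta x\ln(1/\Delta x)}\big)$. Fix a collection of grains with piecewise smooth boundaries and total volume $V_0$. Let $\Delta x$ and their internal porosity tend to zero. Then (3.5) gives

$$\limsup_{\Delta x\to0}\ \sup_t\ \frac{R(t)}{V_0}\le0.012\,\frac W{V_0}.\tag{3.7}$$

At a water/cement weight ratio of 0.5 one has $W/V_0\approx1.6$, and the limit is below 2%. Volume counting would permit complete hydration of the same paste.

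### B. The range of diffusive transport

We first bound the distance that a decaying quantity can diffuse. This needs proof, because random walks among time-dependent conductances can move ballistically [16]. We adapt Nash's entropy argument [17]. The one-sided bound (2.7) takes the place of a lower bound on the porosity.

**Lemma.** *Let $\dot z=\mathcal Dz-\kappa z+w$ with $z(0)=0$. If $|\eta_i-\eta_j|\le1/L$ for neighbouring cells, then*

$$|\langle\eta\,\mathcal Dz\rangle|\le\frac\lambda L\,\langle|w|\rangle .$$

*Proof.* The equation $\dot\pi=\mathcal D\pi$ describes a walker jumping from $i$ to $j$ at the rate $D_{ij}/(\varepsilon_i\Delta x^2)\le D\varepsilon_j/\Delta x^2$. Its total jump rate is at most $\nu\kappa$. Give it an independent exponential lifetime of mean $1/\kappa$, and stop it at its death or at time $t$, whichever is earlier. By Duhamel's formula,

$$\langle\eta\mathcal Dz\rangle=\int_0^t\sum_iw_i(t_0)\,\mathbb E_{i,t_0}[\eta_{\rm final}-\eta_i]\,dt_0 .$$

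It suffices to bound the modulus of each expectation by $\lambda/L$.

Let the walker start in a cell of porosity $\varepsilon_*$. Put $u=\pi/\varepsilon$ and $\mathcal H=\sum_i\pi_i\ln u_i$. By (2.7),

$$\dot{\mathcal H}\le-J+\omega,\qquad J=\sum_{\rm bonds}\frac{D_{ij}}{\Delta x^2}(u_i-u_j)(\ln u_i-\ln u_j).$$

Initially $\mathcal H=\ln(1/\varepsilon_*)$. Since $\varepsilon\le1$, the quantity $-\mathcal H$ is at most the Shannon entropy of the walker's displacement in $\mathbb Z^d$. After a time $\tau$ this displacement has mean $\ell^1$ length at most $\nu\kappa\tau$. Apply Gibbs' inequality with the weight $\exp(-|x|_1/\nu)$, whose sum is $\coth^d(1/2\nu)\le(1+2\nu)^d$. This gives $-\mathcal H\le\kappa\tau+d\ln(1+2\nu)$, and so

$$\int_0^\tau J\le\ln(1/\varepsilon_*)+d\ln(1+2\nu)+(\kappa+\omega)\tau .$$

The logarithmic mean is at most the arithmetic mean. The Cauchy–Schwarz inequality therefore yields

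$$\Big(\sum_{\rm bonds}\frac{D_{ij}}{\Delta x^2}|u_i-u_j|\Big)^2\le J\sum_{\rm bonds}\frac{D_{ij}}{\Delta x^2}\,\frac{u_i+u_j}2\le\frac{\nu\kappa}2J .$$

Up to time $\tau$, the mean of $\eta$ thus changes by at most $L^{-1}(\tfrac12\nu\kappa\tau\int_0^\tau J)^{1/2}$. Averaging over the lifetime, again with Cauchy–Schwarz, gives the bound

$$\frac1L\Big\{\frac\nu2\Big[\ln\frac1{\varepsilon_*}+d\ln(1+2\nu)+1+\frac\omega\kappa\Big]\Big\}^{1/2}.\tag{3.8}$$

To remove $\varepsilon_*$, we apply (3.8) only after the first jump. That jump changes $\eta$ by at most $1/L$, and the remaining lifetime is again exponential. The probability that the jump occurs before stopping and lands at a porosity below $e^{-x}$ is at most $\min(1,\nu e^{-x})$. Integrating over $x>0$ shows that the mean of $\ln(1/\varepsilon_*)$ at the landing cell, counted as zero if there is no jump, is at most $1+\ln(1+2\nu)$. Concavity of the square root now gives $\lambda/L$. ∎

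### C. Proof of Theorem 1

The idea is that precipitation outside the grain cores must be fed by transported supersaturation, whose range the Lemma limits.

#### 1. Balance of supersaturation

Define

$$Q_\alpha=n_\alpha-\psi X_\alpha(n/\psi).$$

By (A1), $Q_\alpha$ is concave and homogeneous of degree one in $(n,\psi)$, and $p^+\ge\kappa Q^+$. Its derivatives are $\partial Q/\partial n=I+A$ and $\partial Q/\partial\psi=-(X+A\xi)\le0$. Since $\rho>1$, Eqs. (2.4)–(2.6) give

$$\dot Q\ge\mathcal LQ+(I+A)(mr-p).$$

Put $b=Ap^+$. By (A3) we can write

$$\dot Q=\mathcal LQ-p-b+s,\qquad 0\le b\le\overline Ap^+,\qquad s\ge(I+\underline A)mr+\underline Ap^- .\tag{3.9}$$

Where $Q_\alpha<0$ we have $p_\alpha=-p_\alpha^-$, and elsewhere $p^-_\alpha=0$. Kato's inequality therefore gives

$$\frac{d}{dt}Q^-=\mathcal LQ^--p^-+b-\zeta$$

for some $\zeta\ge0$. Adding (3.9), we obtain

$$\frac{d}{dt}Q^+=\mathcal LQ^+-p^++s-\zeta,\qquad Q^+(0)=0 .\tag{3.10}$$

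#### 2. Total precipitation

Set $N=\sum_in_i$, $Y=\sum_i\psi_iX(\xi_i)$, $q=\sum_iQ_i^+(t)$ and $P=\langle p^+\rangle$. By (2.5), $\sum_i\psi_i\le W$ at all times. Hence

$$0\le Y\le\sigma W,\qquad 0\le N(0)\le\sigma W,\qquad 0\le N(t)\le\sigma W+q .$$

Summing (2.4), (3.9) and (3.10) over cells and integrating in time gives

$$\langle p\rangle=mR+N(0)-N(t),\tag{3.11}$$

$$\langle s\rangle=mR+\langle b\rangle+Y(0)-Y(t)\le mR+\sigma W+\overline AP,\tag{3.12}$$

and $P+\langle\zeta\rangle\le\langle s\rangle$. Since $\overline M\ge0$, it follows that

$$P+\langle\zeta\rangle\le\langle s\rangle\le\overline P:=\overline M(mR+\sigma W).\tag{3.13}$$

The volume $R$ is bounded by the initial parent volume. Thus $\kappa\langle Q^+\rangle\le P$ is bounded in time, and $q\to0$ along some sequence of times tending to infinity.

#### 3. Export from the cores

Let $\eta_i=\min\{1,\operatorname{dist}(i,G^c)/L\}$, with $\eta=1$ if $G^c$ is empty. Write $\langle z\rangle_{\rm in}=\langle\eta z\rangle$, $\langle z\rangle_{\rm out}=\langle(1-\eta)z\rangle$ and $R_{\rm out}=\langle r\rangle_{\rm out}$. Since $r_{ij}$ connects only equal or neighbouring cells,

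$$R_{\rm out}\le V_L+R/L .\tag{3.14}$$

Each component of (3.10) has the form required by the Lemma, with

$$w=\mathcal FQ^++s-\zeta-(p^+-\kappa Q^+).$$

From $Q_\alpha^+\le n_\alpha\le\varepsilon$ we get $\langle|\mathcal FQ_\alpha^+|\rangle\le2R$ and $|\langle\eta\mathcal FQ_\alpha^+\rangle|\le R/L$. Also $0\le p^+-\kappa Q^+\le p^+$. The Lemma and (3.13) therefore give

$$T:=|\langle\eta\mathcal LQ^+\rangle|\le\frac\lambda L\,(3R\,\mathbf 1+2\overline P).\tag{3.15}$$

#### 4. Precipitation outside the cores

Let $E=\langle p^+\rangle_{\rm out}$. Multiplying (3.10) by $1-\eta$, summing and integrating, we find

$$E\le T+\langle s\rangle-\langle s\rangle_{\rm in}.\tag{3.16}$$

No cell can redissolve more than it has precipitated, so $\langle p^-\rangle_{\rm out}\le E$. By (3.11), $mR+\langle p^-\rangle\ge P-\sigma W$. The lower bound on $s$ in (3.9) then yields

$$\langle s\rangle_{\rm in}\ge mR-(I+\underline A)mR_{\rm out}+\underline A\,(P-\sigma W-E).$$

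Inserting this and (3.12) into (3.16) gives

$$(I-\underline A)E\le T+(\overline A-\underline A)P+(I+\underline A)(mR_{\rm out}+\sigma W).$$

We multiply by $\underline M$ and use $P\le\overline P$. With the identities $\underline M(\overline A-\underline A)\overline M=\overline M-\underline M$ and $\underline M(I+\underline A)=2\underline M-I$, the result is

$$E\le\underline MT+(\overline M-\underline M)(mR+\sigma W)+(2\underline M-I)(mR_{\rm out}+\sigma W).\tag{3.17}$$

#### 5. Space inside the cores

The porosity is nonnegative, so

$$0\le\sum_i\eta_i\varepsilon_i(t)\le\Phi+R-R_{\rm out}+\frac RL-\sum_\alpha\langle p_\alpha\rangle_{\rm in}.\tag{3.18}$$

By (3.11), $\langle p\rangle_{\rm in}\ge mR-\sigma W-q-E$. Together with (3.17) this gives

$$\delta R\le\Phi+\mu R_{\rm out}+\frac RL+\|(\overline M+\underline M)\sigma\|W+\|\underline MT\|+\|q\| .$$

Note that $\mu\ge\rho-1>0$ and $\lambda\ge1$. Using (3.14) and (3.15), we obtain

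$$\delta R\le\Phi+\mu V_L+2\|\overline M\sigma\|W+\frac\lambda L\Big(KR+2\|\underline M\,\overline M\sigma\|W\Big)+\|q\| .$$

Now $\lambda/L\le\delta/(2K)$ and $\|\underline M\,\overline M\sigma\|\le\|\underline M\mathbf 1\|\,\|\overline M\sigma\|\le\frac K3\|\overline M\sigma\|$. This proves (3.2) with an additional term $2\|q\|/\delta$. That term vanishes along the sequence of times found in step 2. Since $R$ is nondecreasing, (3.2) holds at every time. ∎

### D. The threshold

#### 1. Proof of Theorem 2

With one product, $X$ is constant and $Q=n-X\psi$ satisfies the exact equation

$$\dot Q=\mathcal LQ-p+\tilde\rho\,r,\qquad\tilde\rho=\rho+(\rho-1)X .\tag{3.19}$$

(a) Here $b=0$ and $s=\tilde\rho r$, so $\overline P$ can be replaced by $\tilde\rho R$ in (3.13) and (3.15). Equation (3.16) becomes $E\le T+\tilde\rho R_{\rm out}$. Summing (3.19) gives $\langle p\rangle\ge\tilde\rho R-U-q$. Equations (3.18) and (3.14) then imply

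$$(\tilde\rho-1)(R-V_L)\le\Phi+U+q+3(\tilde\rho+1)\frac\lambda LR .$$

Since $\tilde\rho\ge\rho$, the last term is at most $(\tilde\rho-1)R/2$. Letting $q\to0$ as before proves (3.3).

(b) Now $\tilde\rho\le1$, and Kato's inequality gives

$$\frac d{dt}Q^+\le\mathcal LQ^+-p^++r .\tag{3.20}$$

Thus $\langle p^-\rangle\le\langle p^+\rangle\le R$. Each $Q_i^+$ is therefore integrable in time, and each $\varepsilon_i$ has bounded variation and a limit. Let $\mathcal S$ be the set of cells where this limit is zero, and suppose that $\mathcal S$ is not empty.

Take $i\notin\mathcal S$. Then $\varepsilon_i$ and $\psi_i$ are bounded below. By continuity, $g$ is bounded below by a positive constant for $\xi\le X+\vartheta$, with some $\vartheta>0$. As $Q_i^+$ is integrable, $\xi_i$ exceeds $X+\vartheta$ only on a set of times of finite measure. Since $\gamma_{ii}>0$, Eq. (2.2) shows that $a_i$ decays exponentially.

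Now put $Z=\varepsilon-Q^+$, so that $\varepsilon/(1+\xi)\le Z\le\varepsilon$. Equations (2.5) and (3.20) give $\dot Z\ge\mathcal LZ$. In the sum over $\mathcal S$, only exchanges with the complement remain. Using $\mathcal DZ=-\mathcal DQ^+$ and (2.3), we obtain

$$\frac d{dt}\sum_{j\in\mathcal S}Z_j\ge-\text{const}\cdot\sum_{i\notin\mathcal S}(Q_i^++a_i)\ \sum_{j\in\mathcal S}Z_j .$$

The coefficient is integrable in time. By Gronwall's inequality $\sum_{\mathcal S}Z_j$ stays bounded away from zero, which contradicts $Z_j\le\varepsilon_j\to0$. Hence $\mathcal S$ is empty, and every $a_i$ decays exponentially. ∎

#### 2. Several products

The threshold cannot be lowered below one for any number of products. Let $\rho\le1$ and $g>0$ on $B$, and take a spatially uniform state with arbitrarily small porosity. By (2.5), $\psi$ is nondecreasing, so the parent dissolves completely. With $G$ the whole lattice, $V_L=0$ while $\Phi=W$ is arbitrarily small. No bound of the form (3.2) can then hold.

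Conversely, every $\rho>1$ gives arrest if dissolution is slow enough and the solution starts saturated. Suppose $\xi^*=X(\xi^*)$, (A1) holds near $\xi^*$, and $A(\xi^*)$ has spectral radius below one. Put $z=(I-A(\xi^*))^{-1}\mathbf 1$ and take the box with corners $\xi^*\pm\vartheta z$. On its upper faces $\xi_\alpha-X_\alpha\ge\vartheta-o(\vartheta)$, and on its lower faces $\xi_\alpha-X_\alpha\le-\vartheta+o(\vartheta)$.

Let $\underline A$ and $\overline A$ be the entrywise extrema of $A$ on this box. Then $\chi\to0$ as $\vartheta\to0$. Fix a small $\vartheta$ with $\chi<\rho-1$. Assumption (A2) holds for all sufficiently small $g$, and Theorem 1 applies.

### E. Proof of Theorem 3

The labels 1, 2, 3 denote $C_3S$, $CSH$ and $CH$. The net reaction gives $m=(v_2,\,1.5v_3)/v_1$ and $\rho=1.7784\ldots$

**TABLE I.** Material data from Ref. [1].

| Solid | Molar volume ($10^{-3}$ liter/mol) | Solubility (mmol/liter) |
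|---|---|---|
| $C_3S$ | 73.1 | $\infty$ |
| $CSH$ | 80.40 | 2.4 |
| $CH$ | 33.07 | 20.2 |

Write $\xi=(v_2x,v_3y)$, with $x$ and $y$ in mmol/liter, which equals mol m$^{-3}$. Set

$$C=y+1.5x,\qquad H=2y+x,\qquad\theta=1+v_2x+v_3y .$$

The silicate, calcium and hydroxyl concentrations are $x/\theta$, $C/\theta$ and $H/\theta$. The rate laws of Ref. [1] become $g=v_1k_1/\Delta x$ and $f_\alpha=v_\alpha k_\alpha(\Omega_\alpha-1)/\Delta x$, with

$$\Omega_2=\frac{x\,C^{3/2}H}{1.5^{3/2}\,(2.4\,\theta)^{7/2}},\qquad\Omega_3=\frac{C\,H^2}{4\,(20.2\,\theta)^3}.$$

The solubility products here are computed from the table. (For $CH$ this gives $3.3\times10^{-5}$ mol$^3$ liter$^{-3}$, whereas the text of Ref. [1] prints $3.3\times10^{-6}$.) We choose the box $0\le x\le18$, $0\le y\le1000$.

#### 1. Solubility

The logarithmic derivatives are

$$\partial_x\ln\Omega_2=\frac1x+\frac{2.25}C+\frac1H-\frac{3.5v_2}\theta,\qquad\partial_y\ln\Omega_2=\frac{1.5}C+\frac2H-\frac{3.5v_3}\theta,$$

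$$\partial_x\ln\Omega_3=\frac{1.5}C+\frac2H-\frac{3v_2}\theta,\qquad\partial_y\ln\Omega_3=\frac1C+\frac4H-\frac{3v_3}\theta .$$

All four are positive, because $1/C\ge1/1027>3.5v_2=2.814\times10^{-4}$ in these units. Direct substitution gives

$$\Omega_2(2.41,0)>1,\quad\Omega_2(0.17,6.6)>1,\quad\Omega_3(0,20.22)>1,\quad\Omega_3(18,6.6)<1 .$$

The saturation curves are therefore smooth decreasing graphs $x_s(y)$ and $y_s(x)$, with

$$0<x_s<2.41,\qquad 6.6<y_s<20.22,\qquad x_s(y)<0.17\ \text{ for } y\ge6.6 .$$

On the curve $y=y_s(x)$ we have $H<59$.

Each condition $\Omega_\alpha\ge1$ says that a weighted geometric mean of linear forms is at least a constant multiple of the affine function $\theta$. It thus defines a convex set, so $x_s$ and $y_s$ are convex.

Finally, integrate $\partial_x\ln\Omega_2\ge1/x$ and $\partial_y\ln\Omega_3\ge4/H$ from the saturation curves. In the respective supersaturated regions this gives $\Omega_2-1\ge(x-x_s)/2.41$ and $\Omega_3-1\ge4(y-y_s)/59$. Hence (A1) holds with the stated $\kappa$.

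#### 2. Confinement

The lower faces are undersaturated. The conditions on the upper faces read

$$\Omega_2-1\ge\frac{k_1}{k_2}\,[1+(\rho-1)v_1x],\qquad\Omega_3-1\ge\frac{k_1}{k_3}\,[1.5+(\rho-1)v_1y].$$

The brackets are at most 1.002 and 1.56. We have $\Omega_2(18,0)>1100$ and $\Omega_3(0,1000)>10^5$. By monotonicity, (3.4) implies (A2).

The same argument works when 18 is replaced by the smaller number $x_+$ defined by $\Omega_2(x_+,0)=1+1.002\,k_1/k_2$. Hence $x/\theta\le x_+/(1+v_2x_+)$, which is (3.6).

#### 3. Common ions

Where $CH$ is supersaturated we have $y>6.6$. There

$$-x_s'(y)\le x_s\Big(\frac{1.5}C+\frac2H\Big)\le\frac{2.5\,x_s}y<\frac1{15}.$$

On the $CH$ curve, with $z=H/C\in[2/3,2]$,

$$-y_s'(x)=\frac{1.5z+2-3v_2H/\theta}{z+4-3v_3H/\theta}.$$

Since $3v_2H<0.015$, this is at least $(1.5z+1.985)/(z+4)>0.63$. Since $z\le2$ and $v_2>v_3$, it is at most $5/6$. We can therefore take zero diagonals and

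$$\overline A_{23}=\frac{v_2}{15v_3},\qquad\overline A_{32}=\frac{5v_3}{6v_2},\qquad\underline A_{23}=0,\qquad\underline A_{32}=\frac{0.63\,v_3}{v_2}.$$

The spectral radius of $\overline A$ is $18^{-1/2}$, so (A3) holds. Inverting the $2\times2$ matrices gives

$$\overline Mm=\frac{18}{17v_1}\Big(1.1\,v_2,\ \frac73v_3\Big),\qquad\underline Mm=\frac1{v_1}(v_2,\ 2.13\,v_3).$$

It follows that $\chi=0.3352\ldots$, $\delta>0.443$, $\mu<1.349$ and $K<14.6$. From $\sigma\le(2.41v_2,\,20.22v_3)$ we get $\|\overline M\sigma\|<1.1\times10^{-3}$. Thus $2K/\delta<66$, and Theorem 1 gives (3.5). ∎

## IV. CONCLUSIONS

We have derived the Pilling–Bedworth rule from a heterogeneous dissolution/precipitation model, together with a bound on the reacted depth. Nothing is assumed about the shape, porosity or connectivity of the product layer. The threshold $\rho=1$ is exact for one product. For several products it is exact in the limit of slow dissolution from saturated solution.

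For cement, the result bears on the difficulty left open in Ref. [1]. In the electroneutral model, neither a third dimension nor any choice of rate constants in (3.4) lets thick dense grains hydrate to completion in a paste. At fixed rate constants, mesh refinement suppresses almost all hydration. Autocatalytic growth that respects (A1) and (A2) does not remove the arrest. A model in which the front keeps advancing must give up one of our hypotheses. For example, the gel may conduct ions after the capillary pores have closed, as in Ref. [4], or growth may stop in narrow pores.

The results have limits. The shell thickness is an upper bound with generous constants, and we prove no matching lower bound. In particular, (3.5) does not restrict grains only five cells wide, such as those simulated in Ref. [1]. The runs of that paper with extremely large $k_1/k_2$ lie outside (3.4). Unequal ion diffusivities are not covered, because (2.6) requires a common transport operator. That case remains open, as does the interval $1<\rho\le1+\chi$ for several products.
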